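# Warped quantum field theories on curved spacetimes: closed universes and the exact local content

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morfa-Morales's thesis constructs wedge-local deformations of quantum field theories on curved spacetimes. It leaves open the extension of its Killing-flow construction to closed universes, and it conjectures that the deformed theories have no operators localized in bounded regions. We extend the construction to closed Friedmann universes and to de Sitter space, without internal symmetries. We then decide the conjecture under standard assumptions on the undeformed theory. It holds for non-compact edges. It fails for toroidal edges, where the reference vector remains cyclic for bounded regions. We also show that two generic warped wedge algebras intersect trivially, both on Minkowski space and in the thesis's boost–gauge deformation on de Sitter space.

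## 1. Results

### 1.1 What was known

The main theorem of [MM] (Theorem 3.2.4, joint work [DLM]) concerns *admissible* spacetimes. These have two commuting, spacelike, everywhere independent Killing fields and satisfy a topological condition. The theorem says that warping along these fields preserves isotony, covariance and wedge-locality.

Closed Friedmann universes and de Sitter space are excluded. The separate de Sitter theorem [MM, Thm. 4.2.12] needs a U(1) gauge symmetry. The de Sitter deformation of Fröb and Much [FM] uses translations of the embedding space, which are not isometries.

The best results I know on local operators are the following.

- The vacuum fails to be *cyclic* for certain intersections of warped wedge algebras. This is [BLS, Lemma 4.6] on Minkowski space, and [MM] proves it for Dirac-type fields on flat Friedmann and de Sitter spacetimes. Triviality of the local algebras is conjectured in [MM, Ch. 5]. The introduction of [MM] attributes triviality for Minkowski double cones to [BLS], but the model-independent result I know from there is non-cyclicity.
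- Lechner and Scotford [LS] proved triviality for a warped free chiral model on a light ray.
- Tanimoto [T] obtained local operators for twisted tensor products of split, positive-energy theories on two-dimensional Minkowski space.

I borrow three ideas: weak limits at infinity from [LS], local implementers given by the split property from [DL, Mü, T], and the separating-vector argument from [BLS].

### 1.2 Conventions

A *net* assigns von Neumann algebras $\mathcal F(W)\subset B(\mathcal H)$ to wedges. It is isotonous, covariant under a strongly continuous unitary representation $U$, and twisted local:
$$\mathcal F(W')^t\subset\mathcal F(W)',\qquad M^t:=ZMZ^*,\qquad Z=(1-iY)/\sqrt2 .$$
The grading $Y=Y^*=Y^{-1}$ commutes with $U$ and normalizes every algebra. For bosons $Y=1$. Equality in the inclusion is *twisted duality*. An *invariant vector* is a unit vector $\Omega$ fixed by $U$ and $Y$, and $\omega=\langle\Omega,\cdot\,\Omega\rangle$. An *equivalence* is a unitary intertwining the algebras, $U$ and $\Omega$.

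Put $\theta=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The warped algebra $M_\Theta$ is recalled in §2.

### 1.3 Closed universes

Consider $J\times S^3$ with metric $a(\eta)^2(d\eta^2-g_{S^3})$, where $J$ is an open interval, and let $G=\mathrm{Spin}(4)$. For de Sitter space, where $J=(-\pi/2,\pi/2)$ and $a=1/\cos\eta$, take instead $G=\mathrm{Spin}(1,4)$.

On $S^3\subset\mathbb C^2$ write $|z|=\cos\chi$ and $|w|=\sin\chi$. Let $\mathbb R^2$ act by $(e^{is_1}z,e^{is_2}w)$, lifted to $G$. Set
$$W_{\eta_0}=\{\chi+|\eta-\eta_0|<\pi/4\}.$$
This is one component of the causal complement of the Clifford torus $\{\eta=\eta_0,\ \chi=\pi/4\}$. The *Clifford wedges* are the sets $gW_{\eta_0}$ with $g\in G$. In the de Sitter case we take only $\eta_0=0$, and the wedges are then relatively compact.

**Theorem A.** Let $\mathcal F$ be any $G$-covariant net on the Clifford wedges.

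1. For every $\kappa\in\mathbb R$, the formula
$$\mathcal F_\kappa(gW_{\eta_0})=U(g)\,\mathcal F(W_{\eta_0})_{\kappa\theta}\,U(g)^*$$
defines a $G$-covariant net. Twisted duality and cyclicity of invariant vectors are preserved.
2. Suppose that $\mathcal F$ extends to a net on all open sets, with an invariant vector cyclic for each non-empty one. Suppose also that the wedge algebras are factors and that $U(g)\ne1$ for every rotation acting non-trivially on $S^3$. Then $\mathcal F_\kappa$ is inequivalent to $\mathcal F$ for $\kappa\notin\pi\mathbb Z$.

Neither pointwise independence of the Killing fields nor a gauge group is needed. These wedges have toroidal edges and differ from the usual de Sitter wedges.

### 1.4 Admissible spacetimes

As in the examples of [MM], let the spacetime be $\mathbb R\times I\times\mathbb R^2/\Gamma$. Here $I$ is an open interval, $\Gamma$ is discrete, the time slices are Cauchy surfaces, and the Killing flow translates the last factor. The orbits, called *edges*, are planes, cylinders or tori.

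The causal complement of an edge consists of a right wedge and a left wedge. The deformed net of [MM], weakly closed, is
$$\mathcal F_\kappa(W_\pm)=\mathcal F(W_\pm)_{\pm\kappa\theta}$$
for right wedges $W_+$ and left wedges $W_-$. We use only covariance under the flow, implemented by $U(s)$, $s\in\mathbb R^2$.

A *slab* is a set $S=W_+\cap W_-$ with $\overline{W_+'}\subset W_-$. Put
$$\mathcal F_\kappa(S)=\mathcal F_\kappa(W_+)\cap\mathcal F_\kappa(W_-),\qquad \mathcal F(S)=\mathcal F_0(S).$$
For $O\subset S$, this algebra contains the local algebra $\bigcap_{W\supset O}\mathcal F_\kappa(W)$ of [MM]. In Bianchi I and flat Friedmann spacetimes, every relatively compact $O$ lies in a slab.

We use the following hypotheses on the *undeformed* theory.

- **(RS)** An invariant vector $\Omega$ is cyclic for every $\mathcal F(S)$. It is then cyclic and separating for every wedge algebra.
- **(Cl)** For $s\notin\operatorname{span}\Gamma$, the unitary $U(s)$ fixes only the multiples of $\Omega$. No one-parameter subgroup of $\mathbb R^2$ is represented trivially.
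- **(Sp)** For each slab, $\mathcal F(W_-')\vee\mathcal F(W_+')$ has a faithful normal state $\omega_\otimes$ with $\omega_\otimes(AB)=\omega(A)\omega(B)$ for $A\in\mathcal F(W_-')$ and $B\in\mathcal F(W_+')$.

These are the Reeh–Schlieder property, a weak form of clustering, and the split property.

**Theorem B (non-compact edges).** Let $\operatorname{rank}\Gamma\le1$.

1. Assume (RS) and (Cl). Then $\mathcal F_\kappa(S)=\mathbb C1$ for every slab and every $\kappa\ne0$. Also $\mathcal F_\kappa(W)\cap\mathcal F_{\kappa'}(W)=\mathbb C1$ for $\kappa\neq\kappa'$.
2. If $\mathcal F$ and $\mathcal G$ satisfy (RS) and (Cl), then $\mathcal F_\kappa\cong\mathcal G_{\kappa'}$ if and only if $\kappa=\kappa'$ and $\mathcal F\cong\mathcal G$.
3. At the C\*-level no invariant vector is needed. Let $\mathfrak F$ be a simple unital C\*-algebra, normalized by $Y$, with $\mathfrak F''$ a factor. Suppose $\tau=\operatorname{Ad}U$ acts on it pointwise norm-continuously, with no one-parameter subgroup acting trivially, and
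$$\lim_{j\to\infty}\|[ZAZ^*,\tau_{js}(B)]\|=0\qquad(A,B\in\mathfrak F,\ s\notin\operatorname{span}\Gamma).$$
Then the norm-closed warped algebras satisfy $\mathfrak F_{\kappa\theta}\cap\mathfrak F_{\kappa'\theta}=\mathbb C1$ for $\kappa\ne\kappa'$.

Part 3 applies to the Dirac field in any covariant factor representation on any such spacetime. Indeed, the CAR algebra is simple, and the flow eventually separates the supports of compactly supported Cauchy data.

Write $M^{(k)}$ for the elements of $M$ of *charge* $k$, meaning $\tau_s(A)=e^{ik\cdot s}A$.

**Theorem C (compact edges).** Let $\operatorname{rank}\Gamma=2$, with $U$ trivial on a lattice. Assume (RS), (Sp) and twisted duality. Then $\Omega$ is cyclic for $\mathcal F_\kappa(S)$, for every slab and every $\kappa$. More precisely, there are unitaries $u(s)\in\mathcal F(W_+)$, depending on $S$ but not on $\kappa$, such that
$$\mathcal F_\kappa(S)^{(k)}=u(2\kappa\theta k)\,\mathcal F(S)^{(k)}\,U(-\kappa\theta k).\tag{1}$$

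Section 6 realizes both alternatives with the same field and the same local metric, changing only $\Gamma$. It also gives a continuum of inequivalent four-dimensional theories whose vacuum is cyclic for relatively compact slabs. These slabs wrap around the torus. I do not claim a net on small contractible regions.

### 1.5 Standard wedges

**Theorem D.**

1. Let $\mathcal F$ be a local, Poincaré covariant, positive-energy net on $\mathbb R^4$. Suppose its translation-invariant vector is unique up to a factor and cyclic for double cones. Warp it as in [BLS] with any non-zero admissible matrix. If two wedges are not translates of each other, their warped algebras intersect in $\mathbb C1$.
2. Let $\mathcal F$ be a de Sitter covariant net on the standard wedges, with gauge group $e^{isQ}$, $Q\neq0$, as in [MM, §4.2]. Suppose that $Q\Omega=0$, that $\Omega$ spans the de Sitter invariant vectors, and that $\Omega$ is cyclic for $\mathcal F(W_1)\cap\mathcal F(W_2)$ whenever $W_1\cap W_2\neq\emptyset$. For $\kappa\ne0$, the boost–gauge deformation satisfies
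$$\mathcal F_\kappa(W_1)\cap\mathcal F_\kappa(W_2)=\mathbb C1$$
for all distinct overlapping wedges.

Part 1 excludes localization even in spacelike cones.

## 2. Warped convolutions at infinity

Let $U(x)=e^{ix\cdot P}=\int e^{ix\cdot p}\,dE(p)$ represent $\mathbb R^n$, and let $\tau=\operatorname{Ad}U$. Let $\mathcal C^\infty$ be the algebra of norm-smooth bounded operators. For skew-symmetric $\Theta$ and $A\in\mathcal C^\infty$, define on smooth vectors
$$A_\Theta=\lim_{\varepsilon\to0}(2\pi)^{-n}\iint\psi(\varepsilon x,\varepsilon y)\,e^{-ix\cdot y}\,\tau_{\Theta x}(A)U(y)\,dx\,dy ,$$
where $\psi$ is a Schwartz function with $\psi(0,0)=1$. We use these facts from [BLS, §2].

- **(W1)** $A\mapsto A_\Theta$ is a linear, \*-preserving map of $\mathcal C^\infty$ into itself that commutes with $\tau$. Moreover $(A_\Theta)_{\Theta'}=A_{\Theta+\Theta'}$, and $A_\Theta\Omega=A\Omega$ for $U$-invariant $\Omega$.
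- **(W2)** If $[\tau_x(A),B]=0$ for all $x$, then $[A_\Theta,B_{-\Theta}]=0$.
- **(W3)** If $T$ is unitary and $TU(x)T^*=U(Nx)$, then $TA_\Theta T^*=(TAT^*)_{N\Theta N^{\mathsf T}}$.

For $n=2$ we have $N\theta N^{\mathsf T}=(\det N)\theta$. If $A$ has charge $k$, the definition gives $A_\Theta=AU(-\Theta k)$.

For a $\tau$-invariant von Neumann algebra $M$, put $M_\Theta=\{A_\Theta:A\in M\cap\mathcal C^\infty\}''$.

**Lemma 1.** We have $(M_\Theta)_{-\Theta}=M$ and $(M_\Theta)'=(M')_{-\Theta}$. Every smooth element of $M_\Theta$ equals $A_\Theta$ for some smooth $A\in M$.

*Proof.* Smooth elements are weakly dense in any invariant von Neumann algebra, so (W1) gives $(M_\Theta)_{-\Theta}\supset M$. By (W2), applied twice, $(M_\Theta)_{-\Theta}$ commutes with $((M')_{-\Theta})_\Theta\supset M'$. Hence it equals $M$. The last assertion follows from $X=(X_{-\Theta})_\Theta$.

By (W2), $((M_\Theta)')_\Theta$ commutes with $(M_\Theta)_{-\Theta}=M$. Warping back gives $(M_\Theta)'\subset(M')_{-\Theta}$. The reverse inclusion is (W2). ∎

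Warping back also shows that any invariant, weakly dense set of smooth elements of $M$ generates $M_\Theta$ after warping. So our algebras are the weak closures of those in [MM].

Call $A\in\mathcal C^\infty$ *band-limited* if $x\mapsto\tau_x(A)$ has compactly supported Fourier transform. For smooth $A$, convolution with a suitable approximate identity gives band-limited $A_j$ with $A_j\to A$ and $(A_j)_\Theta\to A_\Theta$ in norm.

**Lemma 2.** Let $B,C$ be band-limited and $h\in C_c(\mathbb R^n)$. Then
$$B_{\Theta_1}C_{\Theta_2}h(P)=\int K(x,y,z)\,\tau_x(B)\tau_y(C)U(z)h(P)\,dx\,dy\,dz\tag{2}$$
for every Schwartz function $K$ whose transform $\hat K(k,l,p)=\int Ke^{i(k\cdot x+l\cdot y+p\cdot z)}$ equals
$$e^{ik\cdot\Theta_1(l+p)+il\cdot\Theta_2p}$$
on a large enough ball. The ball depends only on $\operatorname{supp}h$ and the two bands.

*Proof.* Consider a bounded continuous function with compactly supported Fourier transform. Its integral against a finite measure $\nu$ depends only on $\hat\nu$ near the corresponding compact set of frequencies. The integral is continuous under $C^\infty$ convergence of $\hat\nu$ there.

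The regularized integral defining $C_{\Theta_2}h(P)$ integrates $(y,z)\mapsto\tau_y(C)U(z)h(P)$ against a finite measure $\nu_\varepsilon$. For $\psi=\psi_1\otimes\psi_2$,
$$\hat\nu_\varepsilon(l,p)=(2\pi)^{-n}\int\hat\psi_2(v)\,\psi_1(\varepsilon p-\varepsilon^2v)\,e^{il\cdot\Theta_2(p-\varepsilon v)}dv\longrightarrow e^{il\cdot\Theta_2p}$$
locally in $C^\infty$. Thus
$$L:=C_{\Theta_2}h(P)=\int K_2(y,z)\tau_y(C)U(z)h(P),$$
where $\hat K_2=e^{il\cdot\Theta_2p}$ on a large ball.

The function $w\mapsto U(w)L$ also has compactly supported Fourier transform. The same argument gives $B_{\Theta_1}L=\int K_1(x,w)\tau_x(B)U(w)L$. Since $U(w)\tau_y(C)U(z)=\tau_{y+w}(C)U(z+w)$, the combined kernel has transform $\hat K_1(k,l+p)\hat K_2(l,p)$. ∎

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For a unitary $T$ commuting with $U$, put
$$\mathbb M_T(A)=\operatorname*{w-lim}_{N\to\mathcal U}\frac1N\sum_{j=1}^NT^jAT^{-j}.$$
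This map is positive and unital. It commutes with $\tau$ and with multiplication by functions of $P$. We will use the following observation.

> **(∗)** Suppose the fixed space of $T$ is $\mathbb C\Omega$. If $R$ is a von Neumann algebra separated by $\Omega$ and $TRT^*\subset R$, then $\mathbb M_T=\omega(\cdot)1$ on $R$.

Indeed, for $D\in R$ we have $\mathbb M_T(D)\in R$, and $\mathbb M_T(D)\Omega=\omega(D)\Omega$ by the mean ergodic theorem.

The next lemma is the main tool. Products of differently warped operators average to functions of the momentum.

**Lemma 3.** Suppose $\mathbb M_T=\phi(\cdot)1$ on a $\tau$-invariant unital C\*-algebra $\mathfrak A$, so that $\phi$ is an invariant state. For smooth $B,C\in\mathfrak A$ write $\phi(B^*\tau_x(C))=\int e^{ix\cdot q}d\mu_{B,C}(q)$. Then
$$\mathbb M_T\big((B_{\Theta_1})^*C_{\Theta_2}\big)=\int U\big((\Theta_1-\Theta_2)q\big)\,d\mu_{B,C}(q).\tag{3}$$

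*Proof.* Since $\|\mu_{B,C}\|\le\|B\|\|C\|$, we may assume that $B$ and $C$ are band-limited. Apply $\mathbb M_T$ to the norm-convergent integral (2), with $B^*$ in place of $B$. The factor $\tau_x(B^*)\tau_y(C)$ becomes $\int e^{i(y-x)\cdot q}d\mu_{B,C}(q)$. The result is
$$\int\hat K(-q,q,P)\,h(P)\,d\mu_{B,C}(q).$$
By skew-symmetry, $\hat K(-q,q,p)=e^{i((\Theta_1-\Theta_2)q)\cdot p}$ on the relevant supports. As $h$ is arbitrary, (3) follows. ∎

Let $U_\phi$ implement $\tau$ in the GNS representation of $\phi$ on $\mathfrak A\cap\mathcal C^\infty$. The right side of (3) is a bounded sesquilinear function of the GNS vectors of $B$ and $C$. Take both vectors equal to a unit vector whose spectral support shrinks to a point $q\in\operatorname{sp}U_\phi$. This gives:

> **(∗∗)** If $B$ and $C$ range over sets with dense GNS vectors, the strong closure of the operators (3) contains $U((\Theta_1-\Theta_2)q)$ for every $q\in\operatorname{sp}U_\phi$.

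**Proposition 4.** Let $\Omega$ be invariant, and suppose $\mathbb M_{U(a)}=\omega(\cdot)1$ on $\mathfrak A$. For $i=1,2$, let $\mathcal B_i\subset\mathfrak A\cap\mathcal C^\infty$ be a \*-algebra with $\tau_a\mathcal B_i\subset\mathcal B_i$ and $\mathcal B_i\Omega$ dense. Suppose $X$ commutes with $B_{-\Theta_i}$ for all $B\in\mathcal B_i$ and both $i$. Then $X$ commutes with $U((\Theta_1-\Theta_2)q)$ for every $q\in\operatorname{sp}U$.

*Proof.* For $B\in\mathcal B_1$, $C\in\mathcal B_2$ and $j\geq1$, the operator $X$ commutes with $\tau_{ja}((B_{-\Theta_1})^*C_{-\Theta_2})$. Hence it commutes with their mean. Apply (3) and (∗∗). ∎

## 3. Proof of Theorem A

**Part 1.** First, there are no proper inclusions of Clifford wedges. In de Sitter space the wedges are regular open sets of equal finite volume, so an inclusion is an equality. In the Friedmann case, suppose $g_1W_{\eta_1}\subset g_2W_{\eta_2}$. Comparing the volumes of the sections at time $\eta_1$ gives $\eta_1=\eta_2$ and equality of the sections, hence of the wedges.

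Put $W=W_{\eta_0}$, so that $W'=\{\chi-|\eta-\eta_0|>\pi/4\}$. If $gW=W$, then $g$ preserves the Clifford torus $\overline W\cap\overline{W'}$. In de Sitter space this torus spans the hyperplane $x^0=0$ of the ambient Minkowski space. So in both cases $g$ acts as an element of $SO(4)$.

This rotation preserves the solid torus $\chi<\pi/4$, and therefore its core circle $w=0$. Thus it has the form $(r_1,r_2)\in O(2)\times O(2)$ with $\det r_1=\det r_2$. It conjugates the flow by $N=\pm1_2$, and $\det N=1$. By (W3), $U(g)$ normalizes $\mathcal F(W)_{\kappa\theta}$. Hence $\mathcal F_\kappa$ is well defined, covariant and isotonous.

The rotation $\sigma(z,w)=(w,z)$ maps $W$ onto $W'$ and conjugates the flow by a matrix of determinant $-1$. So
$$\mathcal F_\kappa(W')=\mathcal F(W')_{-\kappa\theta}.$$
Warping commutes with $\operatorname{Ad}Z$, so Lemma 1 gives twisted locality and preserves twisted duality. Cyclicity follows from (W1).

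**Part 2.** Let $K=\mathrm{Spin}(4)$ and $\Theta=\kappa\theta$. Let $E_l$, for $l\in\mathcal S\subset\frac12\mathbb Z^2$, be the non-zero spectral projections of the flow.

For $g\in K$ near $1$ we have $W'\cap gW'\neq\emptyset$, so $\Omega$ separates $\mathcal F(W)\vee\mathcal F(gW)$. Suppose $\mathcal F_\kappa\cong\mathcal F$. Then $\Omega$ also separates $\mathcal F_\kappa(W)\vee\mathcal F_\kappa(gW)$.

Let $O=\{\chi+|\eta-\eta_0|<\pi/8\}$ and $k\in\mathcal S$. There is a non-zero $K$-smooth $A\in\mathcal F(O)$ of charge $k$. To find it, take $A^0$ in a smaller such region with $E_kA^0\Omega\neq0$, smear it over a small neighbourhood of $1\in K$, and take its $k$-th Fourier component. Put
$$A^{[g]}=U(g)\,\big(U(g)^*AU(g)\big)_\Theta\,U(g)^*.$$
For $g$ near $1$, this operator lies in $\mathcal F_\kappa(gW)$ and maps $\Omega$ to $A\Omega$. Hence $A^{[g]}=A_\Theta$.

For $\Psi,\Phi$ in a finite-dimensional $K$-invariant subspace,
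$$\langle\Psi,A^{[g]}\Phi\rangle=\sum_{l,l'}e^{il'\cdot\Theta l}\big\langle U(g)E_{l'}U(g)^*\Psi,\;A\,U(g)E_lU(g)^*\Phi\big\rangle .$$
This finite sum is real analytic in $g$. Such vectors are dense and $K$ is connected, so $A^{[g]}=A_\Theta$ for all $g\in K$. Taking a lift of $\sigma$ gives $A_{-\Theta}=A_\Theta$, that is,
$$(e^{2ik\cdot\Theta l}-1)AE_l=0\qquad(l\in\mathcal S).\tag{4}$$

Choose a non-zero even or odd $B\in\mathcal F(W')$ of charge $l$. The operator $ZBZ^*$ equals $B$ or $iBY$, and it lies in the commutant of the factor $\mathcal F(W)$. Hence $AB\neq0$. Since $O'\cap W\neq\emptyset$, the vector $\Omega$ separates $\mathcal F(O)\vee\mathcal F(W')$, and so $AB\Omega\ne0$.

Thus $AE_l\neq0$ and $k+l\in\mathcal S$. Also $-k\in\mathcal S$, because $A^*\Omega\neq0$. So $\mathcal S$ is a group. Its annihilator is the kernel of $s\mapsto U(s)$, which lies in $2\pi\mathbb Z^2$. Therefore $\mathcal S\supset\mathbb Z^2$, and (4) gives $e^{2i\kappa}=1$. ∎

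## 4. Proof of Theorem B

Fix $a\notin\operatorname{span}\Gamma$ and put $T=U(a)$.

**Part 1.** For the first assertion take $M_1=\mathcal F(W_+)$ and $M_2=\mathcal F(W_-)$. For the second take $M_1=M_2=\mathcal F(W)$. In each case we consider
$$X\in(M_1)_{\Theta_1}\cap(M_2)_{\Theta_2},\qquad \Theta_1-\Theta_2=c\theta,\quad c\neq0 .$$

By (RS), $\Omega$ separates $\mathfrak A=M_1'\vee M_2'$, so (∗) applies. By Lemma 1, we may use Proposition 4 with $\mathcal B_i=M_i'\cap\mathcal C^\infty$. Thus $X$ commutes with $U(c\theta q)$ for all $q\in\operatorname{sp}U$.

By (Cl) the spectrum spans $\mathbb R^2$, so some $c\theta q$ lies outside $\operatorname{span}\Gamma$. Hence $X\Omega\in\mathbb C\Omega$. The vector $\Omega$ is cyclic for $(M_1')_{-\Theta_1}$, so it separates $(M_1)_{\Theta_1}$. Therefore $X$ is scalar.

**Part 2.** Fix a slab and put $W_1=W_-'$ and $W_2=W_+'$. The commutant of $\mathcal F(W_1)\vee\mathcal F(W_2)$ contains $\mathcal F(S)^t$, so (∗) applies to this algebra. For warped smooth elements $X_i\in\mathcal F_\kappa(W_i)$, Lemma 3 and (W1) give
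$$\mathbb M_T(X_1^*X_2)=\int U(2\kappa\theta q)\,d\langle X_1\Omega,E(q)X_2\Omega\rangle.\tag{5}$$

For arbitrary $X_i\in\mathcal F_\kappa(W_i)$ and $X_i'\in\mathcal F_\kappa(W_i)'$,
$$\langle X_1'\Omega,\,T^jX_1^*X_2T^{-j}X_2'\Omega\rangle=\langle X_1'T^jX_1\Omega,\,X_2'T^jX_2\Omega\rangle.$$
This is continuous in the vectors $X_i\Omega$, uniformly in $j$. The right side of (5) is also continuous in these vectors. The vectors $X_i'\Omega$ are dense, so (5) holds for all $X_i\in\mathcal F_\kappa(W_i)$.

An equivalence $\mathcal F_\kappa\cong\mathcal G_{\kappa'}$ therefore makes (5) hold with $\kappa'$ on the right as well. Shrinking spectral supports as in (∗∗) gives
$$U\big(2(\kappa-\kappa')\theta q\big)=1\qquad(q\in\operatorname{sp}U).\tag{6}$$
By (Cl), $\kappa=\kappa'$. Warping back with Lemma 1 shows that the same unitary gives $\mathcal F\cong\mathcal G$. The converse is immediate.

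**Part 3.** For $D\in\mathfrak F$, the operator $b=\mathbb M_T(D)$ lies in $\mathfrak F''$ and commutes with $(\mathfrak F'')^t$. If $D$ is even, then $b$ is central, hence scalar. If $D$ is odd, commutation with $Zb^*Z^*=ib^*Y$ gives $bb^*+b^*b=0$, so $b=0$. Thus $\mathbb M_T$ is scalar-valued on $\mathfrak F$, and also on $\mathfrak A=\mathfrak F^t$. Let $\phi$ be the resulting state of $\mathfrak A$.

Let $A\in\mathfrak F$ and $B\in\mathfrak A$ be band-limited. By skew-symmetry, Lemma 2 gives the same kernel for $A_\Theta B_{-\Theta}$ as for $B_{-\Theta}A_\Theta$, when $x$ is attached to $A$ and $y$ to $B$. Dominated convergence yields
$$[A_\Theta,\tau_{ja}(B_{-\Theta})]\,h(P)=\int K\,[\tau_x(A),\tau_{y+ja}(B)]\,U(z)h(P)\longrightarrow0 .$$
By norm approximation, for all $X\in\mathfrak F_\Theta$ and smooth $B\in\mathfrak A$, the commutator $[X,\tau_{ja}(B_{-\Theta})]$ and its adjoint tend strongly to zero.

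Now let $X\in\mathfrak F_{\kappa\theta}\cap\mathfrak F_{\kappa'\theta}$. It follows that $X$ commutes with $\mathbb M_T((B_{-\kappa\theta})^*C_{-\kappa'\theta})$ for all smooth $B,C\in\mathfrak A$. By (∗∗), it commutes with $U((\kappa-\kappa')\theta q)$ for all $q\in\operatorname{sp}U_\phi$.

Simplicity makes the GNS representation faithful, so this spectrum spans $\mathbb R^2$. Hence $X=\mathbb M_{U(a')}(X)$ for some $a'\notin\operatorname{span}\Gamma$. The first paragraph applies to $a'$ too. Lemma 3 with $B=1$ then shows that $\mathbb M_{U(a')}$ is scalar-valued on $\mathfrak F_{\kappa\theta}$. ∎

**Remark on covariance.** Suppose a symmetry $g$ of $\mathcal F$ conjugates the flow by $N$. Let $\epsilon=-1$ if $g$ exchanges right and left wedges, and $\epsilon=1$ otherwise. By (W3),
$$U(g)\mathcal F_\kappa(W)U(g)^*=\mathcal F_{\epsilon\kappa\det N}(gW).$$
Under the hypotheses of B(1), $g$ is therefore a symmetry for $\kappa\neq0$ exactly when $\epsilon\det N=1$. The covariance assertion in [MM, Thm. 3.2.4] needs this restriction. It excludes, for instance, the reflection $x\mapsto-x$ of a flat Friedmann universe.

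## 5. Proof of Theorem C

Let $R=\mathcal F(W_-')\vee\mathcal F(W_+')$. By (RS) and twisted locality, $\Omega$ is cyclic and separating for $R$. The products $AB$, with $A\in\mathcal F(W_-')$ and $B\in\mathcal F(W_+')$, span a weakly dense \*-subalgebra. So $\omega_\otimes$ is invariant under $\tau$ and $\operatorname{Ad}Y$.

The state $\omega_\otimes$ has a unique representative $\zeta$ in the natural cone of $(R,\Omega)$, and $\zeta$ is cyclic because $\omega_\otimes$ is faithful [BR, §2.5.4]. The unitaries $U(s)$ and $Y$ normalize $R$ and fix $\Omega$, so they preserve the cone. By uniqueness they fix $\zeta$.

Since $\omega$ is even, graded commutativity gives
$$\langle A_1B_1\zeta,A_2B_2\zeta\rangle=\omega(A_1^*A_2)\,\omega(B_1^*B_2).$$
Hence $u(s)AB\zeta=\tau_s(A)B\zeta$ defines a unitary. It commutes with $U$, with $Y$ and with $\mathcal F(W_+')$, and it implements $\tau_s$ on $\mathcal F(W_-')$. So $v(s)=u(s)^*U(s)$ commutes with $\mathcal F(W_-')$. Both unitaries are even, and twisted duality gives
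$$U(s)=u(s)v(s),\qquad u(s)\in\mathcal F(W_+)^{(0)},\quad v(s)\in\mathcal F(W_-)^{(0)}.$$

Put $\Theta=\kappa\theta$. By Lemma 1, an operator $X$ of charge $k$ belongs to $\mathcal F_\kappa(S)$ exactly when
$$X=A_+U(-\Theta k)=A_-U(\Theta k)\qquad\text{with }A_\pm\in\mathcal F(W_\pm)^{(k)}.$$
Since $k\cdot\Theta k=0$, the operator $A_-$ commutes with $U(2\Theta k)$. The second equality is therefore equivalent to
$$u(2\Theta k)^*A_+=v(2\Theta k)A_- .$$
The common value lies in $\mathcal F(S)^{(k)}$. Conversely, each element of $\mathcal F(S)^{(k)}$ determines such a pair $A_\pm$. This proves (1).

By (RS) and averaging over the torus, $\mathcal F(S)^{(k)}\Omega$ is dense in the eigenspace $E(\{k\})\mathcal H$. The unitary $u(2\Theta k)$ preserves this eigenspace. So
$$\mathcal F_\kappa(S)^{(k)}\Omega=u(2\Theta k)\,\mathcal F(S)^{(k)}\Omega$$
is dense in it as well. The eigenspaces span $\mathcal H$. ∎

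## 6. Both alternatives occur

On $\mathbb R^2\times\mathbb R^2/\Gamma$ take the metric
$$dt^2-dx^2-\gamma_{ab}(x)\,dy^ady^b,$$
where $\gamma$ is positive definite and $\gamma$, $\gamma^{-1}$ and all their derivatives are bounded. The wedges are $\{\pm(x-x_0)>|t-t_0|\}$. If $\Gamma$ has rank 2, all slabs are relatively compact.

Consider the Dirac field of mass $m>0$, with the trivial spin structure, in its ground state. The one-particle Hamiltonian $\mathsf h$ acts on $L^2(\mathbb R\times\mathbb R^2/\Gamma,\mathbb C^4)$ and satisfies $\mathsf h^2\ge m^2$. The state is quasi-free with covariance $\Pi=(1-\operatorname{sgn}\mathsf h)/2$. Each wedge algebra is generated by the Cauchy data on a half-space.

**Proposition 5.** This net satisfies (RS) and twisted duality. It satisfies (Cl) if $\operatorname{rank}\Gamma\le1$, and (Sp) if $\operatorname{rank}\Gamma=2$. For $\gamma=1$ and $\Gamma=2\pi\mathbb Z^2$, the nets $\mathcal F_\kappa$ with $0\le\kappa<\pi$ are pairwise inequivalent as nets covariant under translations and boosts.

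*Proof.* **(RS), duality and (Cl).** Ground states of the massive Dirac field on static globally hyperbolic spacetimes are cyclic for every non-empty open region [S, Thm. 5.2]. In a Fock representation, the algebras of a subspace and its orthogonal complement are twisted commutants of each other [A, F].

For $s\notin\operatorname{span}\Gamma$, translations by $js$ tend weakly to zero on the one-particle space. So $U(js)$ tends weakly to the projection onto $\Omega$. No one-parameter group of translations acts trivially. This gives (Cl).

**(Sp).** This property passes to smaller wedge algebras. After enlarging one of $W_\pm'$, we may therefore assume that both edges lie at the same time, a distance $d>0$ apart. Let $e_L,e_R$ be the projections onto the two half-spaces. We show that $e_R\Pi e_L$ is trace class, by the finite-propagation method of [CGT].

The spectral gap gives $\operatorname{sgn}\mathsf h=f(\mathsf h)$ with $f'\in C_c^\infty$. Away from $0$, the distribution $\hat f$ is smooth and rapidly decreasing with all its derivatives. Choose $\varphi\in C_c^\infty(-1,1)$ equal to 1 near 0, and define $\hat f_r(t)=\hat f(t)(1-\varphi(t/r))$. For $r\geq d$ and every $N$,
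$$\sup_\lambda\,(1+\lambda^2)^2|f_r(\lambda)|\le C_Nr^{-N}.$$

Cut the half-spaces into layers of unit width, with projections $e_{R,i}$ and $e_{L,j}$ at distance $r=d+i+j$. Since $e^{it\mathsf h}$ propagates with speed at most one,
$$e_{R,i}f(\mathsf h)e_{L,j}=e_{R,i}f_r(\mathsf h)e_{L,j}.$$
Uniform ellipticity and the Sobolev embedding in dimension three show that $(1+\mathsf h^2)^{-1}$ is bounded from $L^2$ to $L^\infty$. The layers have bounded volume. So $e(1+\mathsf h^2)^{-1}$ is Hilbert–Schmidt, uniformly over the layer projections $e$. Hence
$$\|e_{R,i}f(\mathsf h)e_{L,j}\|_1\le C_N'(d+i+j)^{-N},$$
which is summable in $i,j$ for $N\geq3$.

Thus $(e_L+e_R)\Pi(e_L+e_R)$ differs from its block-diagonal part by a trace-class operator. Gauge-invariant quasi-free states whose covariances differ by a trace-class operator are quasi-equivalent [PS, Lemma 4.1 and Thm. 5.1]. The block-diagonal covariance defines the product state, which is therefore normal.

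Neither block has eigenvalue 0 or 1, because $\Omega$ separates both wedge algebras. The GNS vector of such a covariance is separating [A]. With quasi-equivalence, this makes the product state faithful.

**Inequivalence.** In the flat case let $T$ be a non-trivial boost preserving a right wedge $W$. On the one-particle space, $T$ shifts the rapidity in each transverse mode, so $T^j\to0$ weakly there. Normal-ordered monomials of positive degree consequently tend weakly to zero under $\operatorname{Ad}T^j$. Hence $\mathbb M_T=\omega(\cdot)1$ on the CAR algebra.

The proof of (5) now applies with this $T$ and with $W_1=W$, $W_2=W'$. So an equivalence implies (6). Here $\operatorname{sp}U=\mathbb Z^2$, and (6) says $\kappa-\kappa'\in\pi\mathbb Z$. ∎

On the flat spacetime $\mathbb R^{1,1}\times\mathbb T^2$, every admissible edge must be a torus. The only Killing pairs with compact orbits are tangent to $\mathbb T^2$. So our wedges are all the wedges of [MM]. A wedge containing $S$ contains $W_+$ or $W_-$, and therefore
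$$\bigcap_{W\supset S}\mathcal F_\kappa(W)=\mathcal F_\kappa(S).$$
The conjecture of [MM] thus fails on this spacetime. Charge-zero operators already contradict it, since they are not deformed. Theorem C shows more: the local operators generate the whole Hilbert space from $\Omega$.

## 7. Proof of Theorem D

### 7.1 Minkowski space

Let $W_0=\{x^1>|x^0|\}$. An admissible matrix has the form $\Theta_0=\kappa\theta\oplus\kappa'\theta$, with a sign condition on $\kappa$. The wedge $W=\Lambda W_0+x$ is warped with $\Theta_W=\Lambda\Theta_0\Lambda^{\mathsf T}$. By [BLS, Thm. 4.2], its warped algebra commutes with $B_{-\Theta_W}$ for all smooth $B\in\mathcal F(W')$. In particular, $\Omega$ separates it. We may assume $\mathcal H\neq\mathbb C\Omega$.

Under $\mathfrak{so}(1,3)\cong\mathfrak{sl}(2,\mathbb C)$, the bivector $\Theta_0$ is a non-zero multiple of $\operatorname{diag}(1,-1)$. Its stabilizer is the diagonal subgroup, which preserves $W_0$. So $\Theta_{W_1}\neq\Theta_{W_2}$ if the two wedges are not translates.

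Next, for every $a\neq0$ the fixed space of $U(a)$ is $\mathbb C\Omega$. To see this, let $\Delta=\{p\ne0:a\cdot p\in2\pi\mathbb Z\}$. For $p\neq0$, the function $\Lambda\mapsto a\cdot\Lambda^{-1}p$ is analytic and non-constant on the connected Lorentz group. So $\{\Lambda:p\in\Lambda\Delta\}$ is Haar-null. By Fubini, for each $\Psi$ we have $E(\Lambda\Delta)\Psi=0$ for almost every $\Lambda$. Covariance and continuity give $E(\Delta)=0$, which proves the claim.

The conditions $W_i'+a\subset W_i'$, $i=1,2$, are four non-strict homogeneous linear inequalities in $\mathbb R^4$. They therefore have a solution $a\ne0$.

Let $\mathfrak A$ be the quasi-local C\*-algebra. Every double cone lies in a translate of $W_1'$, and (∗) applies to the algebra of that translate. Hence $\mathbb M_{U(a)}=\omega(\cdot)1$ on $\mathfrak A$.

Apply Proposition 4 with $\mathcal B_i=\mathfrak A\cap\mathcal F(W_i')\cap\mathcal C^\infty$. Any $X$ in the intersection of the two warped algebras commutes with $U((\Theta_{W_1}-\Theta_{W_2})q)$ for all $q\in\operatorname{sp}U$. The spectrum is Lorentz invariant and non-zero, so it spans $\mathbb R^4$. Thus $X$ commutes with a non-zero translation. Then $X\Omega\in\mathbb C\Omega$, and $X$ is scalar. ∎

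### 7.2 De Sitter space

Here "charge" refers to $Q$, whose spectral projections are $E_n$. Let $\lambda_i(t)$ be the boosts of $W_i$, and put $U_i(t)=U(\lambda_i(t))$. The group $\mathrm{Spin}(1,4)$ is connected and simple with finite centre. By the Howe–Moore theorem [HM], $U(g)$ tends weakly to the projection onto $\Omega$ as $g\to\infty$.

**Step 1: two different boosts.** Put $g_t=\lambda_1(-t)\lambda_2(t)$. For $c\neq0$, the set $\{g_t:t\in c\mathbb Z\}$ is unbounded. Otherwise the identity $\lambda_1(t)=g_{-t}\lambda_2(t)$ would show that both boosts contract the same null ray as $t\to+\infty$, and the same null ray as $t\to-\infty$. These ordered rays determine the wedge, so $W_1=W_2$.

Consequently, only multiples of $\Omega$ are fixed by all $U(g_t)$ with $t\in c\mathbb Z$.

**Step 2: the form of an element.** The intersection $\mathcal F_\kappa(W_1)\cap\mathcal F_\kappa(W_2)$ is gauge invariant, so it suffices to treat an element $X$ of a definite charge $m$. There are $F_i\in\mathcal F(W_i)$ of charge $m$ with
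$$XE_n=U_i(\kappa n)\,F_i\,U_i(-\kappa(n+m))\,E_n\qquad(n\in\mathbb Z).\tag{7}$$
For $X$ smooth under $\lambda_i$, this follows from Lemma 1 and the explicit warping formula in [MM, §4.2.3]. In that case (7) gives $\|F_i\|=\|X\|$. In general, smear $X$ over $\lambda_i$ and take a weak limit point of the resulting $F_i$.

Since $W'=-W$, the wedges $W_1'$ and $W_2'$ overlap. So $\Omega$ separates $R=\mathcal F(W_1)\vee\mathcal F(W_2)$. As $F_1\Omega=X\Omega=F_2\Omega$, we get $F_1=F_2=:F$.

**Step 3: every charged sector is faithful.** For $D\in\mathcal F(W_1)'$ and $C\in\mathcal F(W_1)$,
$$\|DU_1(t)C\Omega\|^2=\langle D^*D\Omega,U_1(t)C^*C\Omega\rangle\longrightarrow\|D\Omega\|^2\|C\Omega\|^2 .$$
Taking $D$ and $C$ of definite charges shows that $\operatorname{sp}Q$ is closed under addition. Taking adjoints shows that it is symmetric. So $\operatorname{sp}Q=n_0\mathbb Z$ with $n_0\geq1$. The limit also shows that $DE_n=0$ implies $D=0$, for $D\in\mathcal F(W_1)'$ and $n\in n_0\mathbb Z$.

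The same implication holds for $D\in R$. Let $z\in R'$ project onto the common kernel of all $C\in R'$ of charge $n$. Then $zC^*=0$, and the vectors $C^*\Omega$ are dense in $E_{-n}\mathcal H$. Hence $zE_{-n}=0$, and $z=0$ because $R'\subset\mathcal F(W_1)'$. If now $D\in R$ and $DE_n=0$, then $CD\Omega=DC\Omega=0$ for all these $C$. So $D\Omega=0$ and $D=0$.

**Step 4: $m=0$.** By (7) and Step 3,
$$U_1(\kappa n)FU_1(-\kappa n)=U_2(\kappa n)FU_2(-\kappa n)\qquad(n\in n_0\mathbb Z).$$
So $F\Omega$ is fixed by every $U(g_{\kappa n})$. By Step 1, $F$ is scalar, and hence so is $X$.

**Step 5: $m\neq0$.** Suppose $X\neq0$. By Step 4, $X^*X$ and $XX^*$ are scalars, so we may take $X$ unitary. Then $F$ is unitary by (7).

At $n=0$, equation (7) gives $U_1(-\kappa m)E_0=U_2(-\kappa m)E_0$. Taking powers and using Step 1, we get $E_0\mathcal H=\mathbb C\Omega$. The unit vector $F^*U_1(t)F\Omega$ has charge zero, so
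$$|\langle F\Omega,U_1(t)F\Omega\rangle|=1\quad\text{for all }t.$$
But $F\Omega\perp\Omega$, so this coefficient tends to zero. This contradiction shows $X=0$. ∎
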